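\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsthm,amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{braket}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{enumitem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\defeq}{\stackrel{\Delta}{=}}
\newcommand{\bq}{\beta_{\mathsf{q}}}
\newcommand{\bc}{\beta_{\mathsf{c}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Rex}{\mathcal{R}_{\rm ex}}
\newcommand{\Rfun}{\mathcal{R}_{\rm fun}}

\begin{document}

\title{The Price of Exact Repair in Distributed Storage with Quantum Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $(n,k,d)$ distributed storage systems in which a failed node is rebuilt from qudits sent by $d$ entangled helpers. Hu, Nomeir, Aytekin and Ulukus gave the storage--bandwidth tradeoff under functional repair, and later attained it with exact repair when $d\geq 2k-2$, where it collapses to one point. We treat exact repair in the remaining regime. We prove that the functional tradeoff is attainable with exact repair \emph{if and only if} $d\geq 2k-2$ or $k=d=3$, while its minimum-storage point is attainable for all $(n,k,d)$. For $d=k\geq2$, we determine the minimum-bandwidth point, whose bandwidth is exactly $3/4$ of the classical minimum. These results hold for arbitrary codes and unlimited entanglement among the helpers. For $d=k$, we also determine the entire exact-repair tradeoff when the storage is linear and the quantum repair is arbitrary, and we remove the linearity assumption for $k\leq4$.
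\end{abstract}

\section{Introduction}
A distributed storage system spreads a file over $n$ nodes so that any $k$ of them can recover it, and replaces a failed node by downloading from $d$ helpers. Dimakis \emph{et al.}~\cite{Dimakis} found the tradeoff between storage and repair bandwidth under \emph{functional repair}, where the newcomer may store anything that keeps the system working. Under \emph{exact repair}, the lost content itself must be restored, and the tradeoff is in general strictly worse \cite{Shah,Tian433,Sasidharan,MT}. For $d=k$, the exact-repair tradeoff was first found for linear codes \cite{PK,Duursma,EM}, and recently for all codes by Tian~\cite{Tian26}.

Entanglement among transmitters can reduce the cost of delivering linear functions of their data by up to one half \cite{Nsum,YJ}. Hu \emph{et al.}~\cite{Hu1} brought this gain to node repair and gave the resulting functional-repair tradeoff. When $d\geq2k-2$, it consists of a single point that minimizes both resources. The same authors then attained this point with exact repair~\cite{Hu2}, using product-matrix codes~\cite{PM}. The condition $d\geq 2k-2$ forces $n\geq 2k-1$, so it excludes high-rate systems. To our knowledge, for $d<2k-2$ no point of the quantum tradeoff curve was known to be attainable with exact repair, and no point was known to be unattainable.

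In this paper, we decide for every $(n,k,d)$ whether the tradeoff of \cite{Hu1} holds under exact repair. Its minimum-storage point always does. Its minimum-bandwidth point does only when $d\geq2k-2$ or $k=d=3$. For $d=k$, we find the true minimum-bandwidth point and construct codes along a new curve. This curve is optimal for linear storage, and for all codes when $k\leq 4$.

The constructions combine known classical codes with a stabilizer protocol, and the main work lies in the converses. Classical proofs treat a repair message as a function of the helper's content, which can be copied and conditioned on. An entangled message has no such description, and by itself it may be independent of the file. We work instead with the states in which only some of the helpers have encoded, and follow how information grows as the others act.

\textit{Notation:}
We write $[a:b]=\{a,\ldots,b\}$, which is empty if $a>b$, and $[b]=[1:b]$. For indexed objects, $W_T=(W_i)_{i\in T}$ and $W_{<i}=W_{[i-1]}$. The symbols $H$ and $I$ denote von Neumann entropy and mutual information, to base $q$.

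\section{Problem Statement \& Existing Results}
\subsection{System Model}
Let $1\leq k\leq d\leq n-1$ and let $q$ be a prime power. The file is uniform on $\Fq^B$, and node $i$ stores a function $W_i\in\Fq^\alpha$ of it. The contents of any $k$ nodes determine the file. We call the storage \emph{linear} if every $W_i$ is a linear function of the file.

For every failed node $j$ and every set $D\subseteq[n]\setminus\{j\}$ of $d$ helpers, the code specifies a protocol with three steps.
\begin{enumerate}[label=\alph*)]
\item \textbf{(Shared state)} The helpers hold finite-dimensional systems $(E_i)_{i\in D}$ in a joint state that is independent of the file.
\item \textbf{(Encoding)} Helper $i$ applies a quantum channel $E_i\to Q_i$ that depends on $W_i$. It sends $Q_i$, which consists of $\bq$ qudits of dimension $q$, to the newcomer.
\item \textbf{(Exact repair)} The newcomer measures $Q_D$ and obtains $W_j$ with probability one.
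\end{enumerate}
In \cite{Hu1,Hu2}, each $E_i$ also consists of $\bq$ qudits. Our constructions obey this restriction, and our converses do not need it.

The repair bandwidth is $d\bq$. The exact-repair region $\Rex$ is the closure of the set of pairs $(\alpha/B,d\bq/B)$ over all codes and all $q$. We quote points in the unnormalized form $(\alpha,d\bq)$.

\subsection{Existing Results}
For $i\in[0:k-1]$, define
\begin{align}
c_i\defeq\min\{2(d-i)\bq,\ d\bq,\ \alpha\},
\end{align}
so that $c_0=\min\{d\bq,\alpha\}$. The functional-repair region $\Rfun$ of \cite[Thm.~1]{Hu1} is given by
\begin{align}
\mathrm{[Functional]}:\quad B\leq\sum_{i=0}^{k-1}c_i. \label{eq:fun}
\end{align}
Its quantum minimum storage regeneration (QMSR) point is
\begin{align}
(\alpha,d\bq)=\left(\frac Bk,\ \frac Bk\max\left\{1,\frac{d}{2(d-k+1)}\right\}\right). \label{eq:qmsr}
\end{align}
Its quantum minimum bandwidth regeneration (QMBR) point has $\alpha=d\bq$ and equality in \eqref{eq:fun}. For $d\geq2k-2$, the two points coincide and belong to $\Rex$ \cite{Hu2}.

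For classical exact repair with $d=k$ and $\bc$ dits per helper, the region is described by $B\leq k\alpha$ and
\begin{align}
r(r+1)B\leq(k+1)\bigl(r(r-1)\alpha+k\bc\bigr),\quad r\in[k]. \label{eq:classical}
\end{align}
Achievability is due to \cite{EM}, and the general converse to \cite{Tian26}. We quote these results for comparison. The proofs of our theorems do not rely on them.

\section{Main Results}

\begin{theorem}\label{thm:main}
For all $1\leq k\leq d\leq n-1$, we have $\Rex\subseteq\Rfun$, with equality if and only if $d\geq2k-2$ or $k=d=3$. In every other case, the QMBR point of \eqref{eq:fun} lies outside $\Rex$.
\end{theorem}

The next two theorems show where along the curve exact repair starts to cost more.

\begin{theorem}\label{thm:msr}
For all $1\leq k\leq d\leq n-1$, the QMSR point \eqref{eq:qmsr} is attained by an exact-repair code with linear storage.
\end{theorem}

\begin{theorem}\label{thm:outer}
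For all integers $2\leq L\leq t\leq k-1$, every exact-repair code satisfies
\begin{align}
B\leq{}&\sum_{i\in[0:k-1]\setminus\{t-1,t\}}c_i+\frac{L-1}{L+1}\,c_0\notag\\
&+\frac{4+2L(L+3)(d-t)}{L(L+1)}\,\bq. \label{eq:outer}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $k\leq d<2k-2$. A point that meets \eqref{eq:fun} with equality lies outside $\Rex$ whenever
\begin{align}
\min\{\alpha,d\bq\}>2\left(d-k+1+\frac1{k-1}\right)\bq. \label{eq:threshold}
\end{align}
\end{corollary}

\begin{remark}
For $d<2k-2$, the QMSR point has $\alpha=2(d-k+1)\bq$. Hence the factor-two saving at minimum storage survives exact repair, but at most an initial part of the first segment of the curve survives with it. Since $\Rex$ is closed, the excluded points cannot be approached by increasing the file size or $q$.
\end{remark}

We next describe the curve that replaces \eqref{eq:fun} when $d=k$. Let $\mathcal P_k$ be the region defined by
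\begin{align}
B&\leq k\alpha, \label{eq:Pa}\\
3B&\leq2k(k+1)\bq, \label{eq:Pb}\\
r(r+1)B&\leq(k+1)\bigl(r(r-1)\alpha+2k\bq\bigr), \label{eq:Pc}
\end{align}
where $r$ ranges over $[3:k]$. Its corner points are
\begin{align}
P_m:\ (\alpha,d\bq)=\frac{(m+1)B}{k+1}\left(\frac1m,\frac12\right),\ \ m\in[2:k]. \label{eq:corners}
\end{align}

\begin{theorem}\label{thm:dk}
Let $n>d=k\geq2$.
\begin{enumerate}[label=\roman*)]
\item Codes with linear storage achieve all of $\mathcal P_k$.
\item Every code with linear storage lies in $\mathcal P_k$, whatever its shared states, encoding channels and measurements.
\item Every code, linear or not, satisfies \eqref{eq:Pa} and \eqref{eq:Pb}, as well as \eqref{eq:Pc} for $r=2$ and for $\max\{3,k-1\}\leq r\leq k$. In particular, $\Rex=\mathcal P_k$ for $k\leq4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:mbr}
For $n>d=k\geq2$, the minimum-bandwidth point over all exact-repair codes is
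\begin{align}
(\alpha,d\bq)=\left(\frac{3B}{2(k+1)},\ \frac{3B}{2(k+1)}\right).
\end{align}
\end{corollary}

\begin{remark}
The classical minimum bandwidth for $d=k$ is $2B/(k+1)$. Under exact repair, entanglement therefore multiplies it by exactly $3/4$, for every $k\geq2$. In contrast, \eqref{eq:fun} allows $B=\lfloor(3k^2+2k)/4\rfloor\bq$, for which the ratio tends to $2/3$. Thus the minimum bandwidth under exact repair is asymptotically $9/8$ times that under functional repair. Also, for $k\geq3$ the segment $P_kP_{k-1}$ meets \eqref{eq:fun} with equality and ends at $\alpha=2k\bq/(k-1)$. The threshold \eqref{eq:threshold} is therefore sharp when $d=k$.
\end{remark}

\begin{remark}[\textbf{What remains open}]
For $d=k\geq5$, we do not prove \eqref{eq:Pc} with $3\leq r\leq k-2$ for nonlinear storage. A code violating it would also need encodings other than Pauli operators: a Pauli operator on $\bq$ qudits is specified by $2\bq$ dits, so \eqref{eq:classical} would apply with $\bc=2\bq$. For $k<d<2k-2$, we determine the minimum-storage point and prove a gap, but we do not determine all of $\Rex$.
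\end{remark}

\section{Illustrative Examples}

\begin{example}($d=k$)
Let $k=d=4$, $n\geq5$ and $B=1$. The functional curve is one segment, from $(\alpha,d\bq)=(\frac14,\frac12)$ to $(\frac27,\frac27)$. By Theorem~\ref{thm:dk}, the exact-repair region over all codes is
\begin{gather}
4\alpha\geq1,\qquad 3\alpha+2\bq\geq1,\notag\\
15\alpha+20\bq\geq6,\qquad 40\bq\geq3.
\end{gather}
Its corners are $(\frac14,\frac12)$, $(\frac4{15},\frac25)$ and $(\frac3{10},\frac3{10})$. The two curves agree up to the second corner and then separate. For $k=d=3$, both curves are the segment from $(\frac13,\frac12)$ to $(\frac38,\frac38)$, which explains the exceptional case in Theorem~\ref{thm:main}.
\end{example}

\begin{example}($k<d<2k-2$)
Let $(n,k,d)=(15,10,14)$ and $B=1$, as in \cite[Ex.~2]{Hu1}. The QMSR point $(\frac1{10},\frac7{50})$ is attained with exact repair by Theorem~\ref{thm:msr}. Taking $t=8$ and $L=2$ in \eqref{eq:outer} gives, for any $\alpha$,
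\begin{align}
1\leq\left(108+\frac{14}3+\frac{62}3\right)\bq=\frac{400}{3}\bq.
\end{align}
Hence $d\bq\geq\frac{21}{200}>\frac7{67}$, which excludes the QMBR point $(\frac7{67},\frac7{67})$.
\end{example}

\section{Achievability Proofs}
In this section $q$ is a sufficiently large prime. Both constructions store two independent codewords of a classical code and repair them together, using the following protocol. It is an instance of the $N$-sum box \cite{Nsum} built from dual generalized Reed--Solomon codes, a choice also made in \cite{Hu2}.

\begin{lemma}\label{lem:box}
Let $\lambda_1,\ldots,\lambda_M\in\Fq$ be distinct, let $2s\leq M$, and let $G$ be the $s\times M$ matrix with entries $\lambda_i^t$, $t\in[0:s-1]$. Suppose that sender $i\in[M]$ knows $(x_i,z_i)\in\Fq^2$. The senders can deliver $(Gx,Gz)$ without error by each transmitting one qudit of a shared $M$-qudit state.
\end{lemma}

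\begin{proof}
Let $\gamma_i=\prod_{l\neq i}(\lambda_i-\lambda_l)^{-1}$ and $\Gamma=\mathrm{diag}(\gamma_i)$. Lagrange interpolation gives $\sum_i\gamma_i\lambda_i^t=0$ for $0\leq t\leq M-2$, so $G\Gamma G^T=0$. The senders share $q^{-s/2}\sum_{u\in\Fq^s}\ket{\Gamma G^Tu}$. Sender $i$ applies $\ket{y}\mapsto\omega^{z_iy/\gamma_i}\ket{y+x_i}$, where $\omega$ is a primitive complex $q$th root of unity. The received state is
\begin{align}
q^{-s/2}\sum_{u\in\Fq^s}\omega^{u^TGz}\ket{x+\Gamma G^Tu}.
\end{align}
It is supported on the vectors $y$ with $Gy=Gx$. For every $v\in\Fq^s$, it is an eigenvector of the unitary $\ket y\mapsto\ket{y+\Gamma G^Tv}$ with eigenvalue $\omega^{-v^TGz}$. States with different values of $(Gx,Gz)$ are therefore orthogonal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:msr}}
First let $d\leq2k-2$ and put $s=d-k+1$, so that $2s\leq d$. We use the code of Ye and Barg~\cite{YB}. Choose $sn$ distinct elements $\lambda_{i,u}\in\Fq$, $i\in[n]$, $u\in[s]$. Node $i$ stores symbols $w_{i,a}$, $a\in[s]^n$, subject to
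\begin{align}
\sum_{i=1}^n\lambda_{i,a_i}^t\,w_{i,a}=0,\quad t\in[0:n-k-1]. \label{eq:YB}
\end{align}
For each $a$, this is an $[n,k]$ maximum distance separable code. A codeword thus carries $ks^n$ dits and is determined by any $k$ nodes.

Suppose that node $j$ fails and the helper set is $D$. Fix $(a_i)_{i\neq j}$, and let $a(u)$ be its completion with $a_j=u$. Define
\begin{align}
\mu_i=\sum_{u=1}^sw_{i,a(u)},\qquad p(\lambda)=\prod_{i\notin D\cup\{j\}}(\lambda-\lambda_{i,a_i}).
\end{align}
For $t\in[0:s-1]$, the polynomial $\lambda^tp(\lambda)$ has degree at most $n-k-1$. Taking the corresponding combination of \eqref{eq:YB} and summing over $u$ gives
\begin{align}
\sum_{i\in D}\lambda_{i,a_i}^tp(\lambda_{i,a_i})\mu_i=-\sum_{u=1}^s\lambda_{j,u}^tp(\lambda_{j,u})w_{j,a(u)}. \label{eq:YBrep}
\end{align}
The $\lambda_{j,u}$ are distinct and are not roots of $p$. Hence the $s$ left-hand sides determine $w_{j,a(1)},\ldots,w_{j,a(s)}$. They form a vector $Gx$ as in Lemma~\ref{lem:box}, with $M=d$, where $x_i=p(\lambda_{i,a_i})\mu_i$ is known to helper $i$.

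Now store two independent codewords, and let the second supply $z$ in the same way. Apply Lemma~\ref{lem:box} once for each of the $s^{n-1}$ choices of $(a_i)_{i\neq j}$. This repairs node $j$ exactly, with
\begin{align}
(\alpha,\bq,B)=(2s^n,\ s^{n-1},\ 2ks^n),
\end{align}
which is \eqref{eq:qmsr}.

The case $d>2k-2$ is in \cite{Hu2}, and it also follows from the above. For $k\geq2$, store $d$ independent files with the code for $2k-2$ helpers. Arrange $D$ in a cycle and repair the $l$th file from the $2k-2$ consecutive helpers that start at position $l$. All helpers carry the same load, and $d\bq=\alpha=B/k$. For $k=1$, replicate the file and let each helper send a fraction $1/d$ of it. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:dk}, Part i)}
Fix $m\in[2:k]$. We use the determinant codes of Elyasi and Mohajer~\cite{EM}, described by multilinear forms as in \cite{DLW}. Choose $v_1,\ldots,v_n\in V=\Fq^k$ so that any $k$ of them form a basis. A codeword is a linear map $\Phi$ from $V$ to the alternating $m$-forms on $V$ such that
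\begin{align}
\sum_{a=0}^m(-1)^a\,\Phi(y_a)(y_0,\ldots,\widehat{y_a},\ldots,y_m)=0 \label{eq:closed}
\end{align}
for all $y_0,\ldots,y_m\in V$, where the hat marks an omitted argument. The left-hand side is an alternating $(m+1)$-form, so \eqref{eq:closed} imposes at most $\binom k{m+1}$ linear conditions. A codeword can therefore carry
\begin{align}
k\binom km-\binom k{m+1}=m\binom{k+1}{m+1}
\end{align}
dits. Node $i$ stores the form $w_i=\Phi(v_i)$, which takes $\binom km$ dits. Any $k$ nodes determine $\Phi$.

Suppose that node $j$ fails. Since $(v_i)_{i\in D}$ is a basis, $w_j$ is determined by the values $w_j(v_{i_1},\ldots,v_{i_m})$ for $i_1<\cdots<i_m$ in $D$. By \eqref{eq:closed}, such a value equals
\begin{align}
\sum_{a=1}^m(-1)^{a-1}w_{i_a}(v_j,v_{i_1},\ldots,\widehat{v_{i_a}},\ldots,v_{i_m}),
\end{align}
and helper $i_a$ knows the $a$th term. Store two independent codewords. Because $m\geq2$, Lemma~\ref{lem:box} with $M=m$ and $s=1$ delivers both sums at the cost of one qudit from each of these $m$ helpers. Each helper lies in $\binom{k-1}{m-1}$ subsets of size $m$, so
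\begin{align}
(\alpha,\bq,B)=\left(2\tbinom km,\ \tbinom{k-1}{m-1},\ 2m\tbinom{k+1}{m+1}\right).
\end{align}
This is the point $P_m$.

At $P_m$, the slack in \eqref{eq:Pc} is $(r-m)(r-m-1)B/m\geq0$, which vanishes for $m\in\{r-1,r\}$. All the points $P_m$ satisfy \eqref{eq:Pa} and \eqref{eq:Pb}, with equality at $P_k$ and $P_2$, respectively. Every point of $\mathcal P_k$ therefore dominates a point of the polygonal line $P_2P_3\cdots P_k$. Splitting the file between two adjacent codes and padding achieves $\mathcal P_k$, up to closure. \hfill$\square$

\section{Converse Proofs}
\subsection{Partially Encoded States}
We keep only $N=d+1$ nodes, so that node $j\in[N]$ is repaired by all the others. Write $W=W_{[N]}$, and note that $H(W)=B$.

Fix a failed node $j$. For $A\subseteq[N]\setminus\{j\}$, let only the helpers in $A$ encode, and denote the resulting systems by
\begin{align}
\Sigma^j_A\defeq Q_A\,E_{[N]\setminus(A\cup\{j\})}.
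\end{align}
The dependence of $Q_i$ and $E_i$ on $j$ is suppressed. No entropy below contains both $E_i$ and $Q_i$ of the same repair. Whether a helper has encoded does not affect the marginal state of the other systems, so every expression is well defined. We use strong subadditivity, data processing \cite{NC}, and the following facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Given $W$, the state of $\Sigma_A^j$ depends only on $W_A$.
\item $Q_i$ is produced from $(W_i,E_i)$ by a fixed channel.
\item For any other systems $R$ and $R'$, we have $|H(Q_A|R)|\leq|A|\bq$, and hence $I(R';Q_A|R)\leq2|A|\bq$.
\item If $T$ and $A$ partition $[N]\setminus\{j\}$, then $H(W_j|W_TE_TQ_A)=0$.
\end{enumerate}
Fact (F4) follows from (F2) and exact repair, because a classical variable has nonnegative conditional entropy.

\begin{lemma}\label{lem:cut}
Let $j\neq l$, and let $T\subseteq[N]\setminus\{j,l\}$ with $|T|=t\leq k-1$. For $\sigma=\Sigma^j_{\{l\}}$,
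\begin{align}
I(W;\sigma)&\leq2\bq, \label{eq:cut1}\\
H(W_j|W_T)&\leq I(W_j;\sigma|W_T)+2(d-t-1)\bq, \label{eq:cut2}\\
H(W_j|W_T)&\leq c_t. \label{eq:cut3}
\end{align}
\end{lemma}

\begin{proof}
The unencoded part of $\sigma$ is independent of $W$, so (F3) gives \eqref{eq:cut1}. Let $A=[N]\setminus(T\cup\{j,l\})$, which has $d-t-1$ elements. By (F4),
\begin{align}
H(W_j|W_T)={}&I(W_j;Q_lE_T|W_T)\notag\\
&+I(W_j;Q_A|Q_lE_TW_T).
\end{align}
Since $Q_lE_T$ is part of $\sigma$, (F3) gives \eqref{eq:cut2}. Together, \eqref{eq:cut1} and \eqref{eq:cut2} give $H(W_j|W_T)\leq2(d-t)\bq$. Finally, $H(W_j)\leq\alpha$, and $H(W_j)\leq d\bq$ by the Holevo bound.
\end{proof}

Let $h_i$ be the average of $H(W_j|W_T)$ over all $T\subseteq[N]$ of size $i$ and all $j\notin T$. The chain rule and \eqref{eq:cut3} give
\begin{align}
B=\sum_{i=0}^{k-1}h_i,\qquad h_i\leq c_i. \label{eq:h}
\end{align}
In particular, $\Rex\subseteq\Rfun$.

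\subsection{Proof of Theorem~\ref{thm:outer}}
We compare the contributions of one helper to $L+1$ different repairs. Put $u=d-t$ and $X=W_N$, and note that $t+1<N$. For $a\in[L+1]$, let
\begin{align}
T_a=[t+1]\setminus\{a\},\qquad\sigma_a=\Sigma^a_{\{N\}}.
\end{align}
Given $W$, draw $Y_1,\ldots,Y_L$ independently, with $Y_b$ following the conditional law of $W_{T_b}$ given $X$. Such conditional copies go back to \cite{ZY}, and were applied to classical repair in \cite{Tian26}. Only classical variables are copied here.

By (F1), the systems $Y_1,\ldots,Y_L,\sigma_a$ are in a product state given $X$, and $(X,Y_b,\sigma_a)$ has the same state as $(X,W_{T_b},\sigma_a)$. Define
\begin{align}
\kappa_b=I(X;W_{T_b}),\qquad g_{ba}=I(W_{T_b};\sigma_a).
\end{align}
Conditional independence gives $I(X;Y_b|\sigma_a)=\kappa_b-g_{ba}$. With strong subadditivity, it also gives, for $a\in[L+1]$,
\begin{align}
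I(X;Y_{<a}|\sigma_a)\leq\sum_{b<a}(\kappa_b-g_{ba}). \label{eq:o1}
\end{align}
For $a\in[2:L]$, we have $I(Y_a;Y_{<a}|X\sigma_a)=0$, and so
\begin{align}
I(Y_a;Y_{<a})&\leq I(Y_a;\sigma_a)+I(Y_a;Y_{<a}|\sigma_a)\notag\\
&\leq g_{aa}+I(X;Y_{<a}|\sigma_a). \label{eq:o2}
\end{align}
By conditional independence and \eqref{eq:cut1},
\begin{align}
\sum_{a=1}^L\kappa_a-\sum_{a=2}^LI(Y_a;Y_{<a})&=I(X;Y_{[L]})\notag\\
&\leq2\bq+I(X;Y_{[L]}|\sigma_{L+1}). \label{eq:o3}
\end{align}
Combining \eqref{eq:o1}--\eqref{eq:o3}, we obtain
\begin{align}
\sum_{a=1}^L\kappa_a\leq2\bq+\sum_{a=2}^Lg_{aa}+\sum_{1\leq b<a\leq L+1}(\kappa_b-g_{ba}). \label{eq:o4}
\end{align}

We now bound the terms $g_{ba}$ with Lemma~\ref{lem:cut}. Since $a\notin T_a$,
\begin{align}
g_{aa}&\leq2\bq-I(W_a;\sigma_a|W_{T_a})\notag\\
&\leq2u\bq-H(W_a|W_{T_a}).
\end{align}
For $b<a$ we have $a\in T_b$, and so
\begin{align}
g_{ba}&\geq I(W_a;\sigma_a|W_{T_b\setminus\{a\}})\notag\\
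&\geq H(W_a|W_{T_b\setminus\{a\}})-2u\bq.
\end{align}
Insert these bounds in \eqref{eq:o4} and average over all labelings of the $N$ nodes. Each $\kappa_b$ averages to $h_0-h_t$, which gives
\begin{align}
0\leq{}&2\bq+(L-1)(2u\bq-h_t)+\tbinom L2(h_0-h_t)\notag\\
&+\tbinom{L+1}2(2u\bq-h_{t-1}).
\end{align}
Adding $0\leq2u\bq-h_t$ and using $h_0\leq c_0$ yields
\begin{align}
\tbinom{L+1}2(h_{t-1}+h_t)\leq\tbinom L2c_0+\bigl(2+L(L+3)u\bigr)\bq.
\end{align}
Together with \eqref{eq:h}, this proves \eqref{eq:outer}. \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Note that $k\geq3$. Put $s=d-k+1$, $x=c_0/(2\bq)\leq d/2$, and $y=x-(d-t)$. If $y\geq0$, then
\begin{align}
c_{t-1}+c_t=2\bq\bigl(2(d-t)+\min\{y,1\}\bigr).
\end{align}
In that case, $\sum_ic_i$ minus the right-hand side of \eqref{eq:outer} equals
\begin{align}
2\bq\left(\min\{y,1\}-\frac{L-1}{L+1}\,y-\frac2{L(L+1)}\right),
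\end{align}
which is positive for $1/L<y<1+2/L$. By \eqref{eq:threshold}, $x>s+1/(k-1)$. If $x\leq s+1$, take $t=L=k-1$, so that $1/L<y\leq1$. Otherwise take $L=2$ and $t=d+1-\lfloor x\rfloor$, so that $2\leq t\leq k-1$ and $1\leq y<2$. In both cases the point violates \eqref{eq:outer}, which holds on all of $\Rex$ by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dk}, Part ii)}
From now on $N=k+1$. By \eqref{eq:cut3}, the total correlation of the nodes satisfies
\begin{align}
\tau\defeq\sum_{i=1}^NI(W_i;W_{<i})=\sum_{i=1}^NH(W_i)-B\leq Nc_0-B. \label{eq:tau}
\end{align}
We show that linear storage implies, for every $r\geq1$,
\begin{align}
rB-\tbinom r2\tau\leq N(N-1)\bq. \label{eq:master}
\end{align}
With \eqref{eq:tau} and $c_0\leq\alpha$, this gives \eqref{eq:Pc}. With $r=2$ and $c_0\leq k\bq$, it gives \eqref{eq:Pb}. Inequality \eqref{eq:Pa} follows from \eqref{eq:h}.

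\emph{Step 1: A chain of classical side information.} This step is Duursma's construction for classical linear codes \cite{Duursma}; see also \cite{Tian26}. Identify each linear function of the file with the space of linear functionals that it determines, so that entropy equals dimension. Let $Z_0=0$, and define
\begin{align}
U_{t,i}=(W_i+Z_t)\cap(W_{<i}+Z_t),\quad Z_{t+1}=\sum_{i=1}^NU_{t,i}.
\end{align}
Then $Z_t\subseteq U_{t,i}\subseteq Z_{t+1}$. The variable $U_{t,i}$ is a function of $(W_i,Z_t)$ and also of $(W_{<i},Z_t)$. Counting dimensions gives
\begin{align}
H(U_{t,i}|Z_t)&=I(W_i;W_{<i}|Z_t), \label{eq:U1}\\
I(W_i;W_{<i}|U_{t,i})&=0. \label{eq:U2}
\end{align}
Let $B_t=H(W|Z_t)$ and $\tau_t=\sum_iH(W_i|Z_t)-B_t$, so that $\tau_0=\tau$. By \eqref{eq:U1},
\begin{align}
B_t-B_{t+1}=H(Z_{t+1}|Z_t)\leq\sum_iH(U_{t,i}|Z_t)=\tau_t.
\end{align}
By \eqref{eq:U2}, $H(W_i|Z_{t+1})\leq H(W_i|U_{t,i})=H(W_i|W_{<i}Z_t)$. Summing over $i$ gives $\tau_{t+1}\leq B_t-B_{t+1}\leq\tau_t$. Hence
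\begin{align}
B_t\geq B-t\tau. \label{eq:Bt}
\end{align}

\emph{Step 2: All levels share one quantum budget.} We claim that, for every $j\in[N]$,
\begin{align}
\sum_{t=0}^{r-1}H(W_j|W_{<j}Z_t)\leq2(N-j)\bq. \label{eq:column}
\end{align}
A cut-set argument gives this bound for each term separately. To bound the sum, let the helpers $N,N-1,\ldots,j+1$ encode in this order. For $i\in[j+1:N+1]$, define
\begin{align}
R_i=\Sigma^j_{[i:N]},\qquad\Psi_{t,i}=I(W_{<i};R_i|Z_t).
\end{align}
By (F1), $\Psi_{t,N+1}=0$. By (F4),
\begin{align}
\Psi_{t,j+1}\geq I(W_j;R_{j+1}|W_{<j}Z_t)=H(W_j|W_{<j}Z_t). \label{eq:end}
\end{align}

Fix $i\in[j+1:N]$ and write $R_i=Q_iO$ and $R_{i+1}=E_iO$. The system $O$ does not depend on $t$. With $U=U_{t,i}$, the chain rule gives
\begin{align}
\Psi_{t,i}=I(U;R_i|Z_t)+I(W_{<i};R_i|U).
\end{align}
Since $U$ is determined by $(W_i,Z_t)$ and also by $Z_{t+1}$, the first term satisfies
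\begin{align}
I(U;R_i|Z_t)&=I(U;O|Z_t)+I(U;Q_i|OZ_t)\notag\\
&\leq I(W_i;R_{i+1}|Z_t)+I(Z_{t+1};Q_i|OZ_t).
\end{align}
By (F2) and then \eqref{eq:U2}, the second term satisfies
\begin{align}
I(W_{<i};R_i|U)&\leq I(W_{<i};W_iR_{i+1}|U)\notag\\
&=I(W_{<i};R_{i+1}|W_iZ_t).
\end{align}
Adding the two bounds gives
\begin{align}
\Psi_{t,i}\leq\Psi_{t,i+1}+I(Z_{t+1};Q_i|OZ_t).
\end{align}
The $Z_t$ are nested, so the last terms sum over $t\in[0:r-1]$ to $I(Z_r;Q_i|O)$, which is at most $2\bq$ by (F3). Summing over $i$ and using \eqref{eq:end} proves \eqref{eq:column}.

Summing \eqref{eq:column} over $j$ gives $\sum_{t<r}B_t\leq N(N-1)\bq$. With \eqref{eq:Bt}, this proves \eqref{eq:master}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:dk}, Part iii)}
Equation \eqref{eq:h} gives \eqref{eq:Pa}. It also gives $B\leq(k-1)\alpha+2\bq$, which is \eqref{eq:Pc} for $r=k$. For $k\geq3$, Theorem~\ref{thm:outer} with $t=L=k-1$ gives
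\begin{align}
B\leq\frac{(k-2)(k+1)}k\,\alpha+\frac{2(k+1)}{k-1}\,\bq,
\end{align}
which is \eqref{eq:Pc} for $r=k-1$.

It remains to prove \eqref{eq:master} for $r=2$ without linearity, since this yields both \eqref{eq:Pb} and the case $r=2$ of \eqref{eq:Pc}. The classical counterpart of this inequality is due to Mohajer and Tandon~\cite{MT}. The variables $U_{t,i}$ need not exist now, so we use a different argument.

Run the repairs of all $N$ nodes in parallel, with independent shared states, and let the helpers act in increasing order. For $i\in[0:N]$, define
\begin{align}
S_{ij}=\Sigma^j_{[j+1:i]},\qquad S_i=(S_{i1},\ldots,S_{iN}).
\end{align}
Given $W$, the components of $S_i$ are in a product state that depends only on $W_{[i]}$. Those with $j\geq i$ do not depend on $W$ at all. We bound
\begin{align}
J\defeq\sum_{1\leq j<i\leq N}I(W_i;S_{ij}|W_{<i})
\end{align}
from below by grouping its terms by helper, and from above by grouping them by failed node.

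\emph{Lower bound.} We have $I(W;S_0)=0$. By (F4), $H(W_j|W_{<j}S_N)=0$ for all $j$, so $I(W;S_N)=B$. Since $S_i$ is produced from $(W_i,S_{i-1})$,
\begin{align}
I(W_{<i};S_i)&\leq I(W_{<i};W_i)+I(W_{<i};S_{i-1}|W_i)\notag\\
&\leq I(W_{<i};W_i)+I(W;S_{i-1}). \label{eq:l1}
\end{align}
The product form given $W_{[i]}$ and subadditivity give
\begin{align}
I(W_i;S_i|W_{<i})\leq\sum_{j<i}I(W_i;S_{ij}|W_{<i}). \label{eq:l2}
\end{align}
The left-hand sides of \eqref{eq:l1} and \eqref{eq:l2} add up to $I(W_{[i]};S_i)=I(W;S_i)$. Summing over $i\in[N]$ and telescoping gives
\begin{align}
B\leq\tau+J. \label{eq:Jlow}
\end{align}

\emph{Upper bound.} Fix $j$. For $i>j$, write $S_{ij}=Q_iO$, where $O=Q_{[j+1:i-1]}E_{<j}E_{[i+1:N]}$. By (F1), $I(W_i;O|W_{<i})=0$. Strong subadditivity and (F3) then give
\begin{align}
I(W_i;S_{ij}|W_{<i})&=H(Q_i|OW_{<i})-H(Q_i|OW_{[i]})\notag\\
&\leq H(Q_i|Q_{[j+1:i-1]}E_{<j}W_{[j]})+\bq.
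\end{align}
With $A=[j+1:N]$, the right-hand sides sum over $i\in A$ to $H(Q_A|E_{<j}W_{[j]})+(N-j)\bq$. By (F1) and (F4), we have $I(W_j;Q_A|E_{<j}W_{<j})=H(W_j|W_{<j})$. Therefore
\begin{align}
H(Q_A|E_{<j}W_{[j]})&=H(Q_A|E_{<j}W_{<j})-H(W_j|W_{<j})\notag\\
&\leq(N-j)\bq-H(W_j|W_{<j}).
\end{align}
Summing over $j$ gives $J\leq N(N-1)\bq-B$. With \eqref{eq:Jlow}, we obtain $2B-\tau\leq N(N-1)\bq$, as required. \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:mbr}]
By \eqref{eq:Pb}, $k\bq\geq\frac{3B}{2(k+1)}$. If equality holds, then \eqref{eq:Pc} with $r=2$ forces $\alpha\geq\frac{3B}{2(k+1)}$. The point $P_2$ attains both values.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The inclusion follows from \eqref{eq:h}. If $d\geq2k-2$, then \eqref{eq:fun} reads $B\leq k\min\{\alpha,d\bq\}$, and Theorem~\ref{thm:msr} attains its only corner. If $k=d=3$, then \eqref{eq:fun} implies $B\leq3\alpha$, $B\leq8\bq$ and $B\leq2\alpha+2\bq$. These inequalities define $\mathcal P_3$, which is achievable by Theorem~\ref{thm:dk}.

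In every other case, $k\geq4$ and $d\leq2k-3$. Then
\begin{align}
d-2(d-k+1)=2k-2-d\geq1>\frac2{k-1}.
\end{align}
The QMBR point has $\alpha=d\bq$, so it satisfies \eqref{eq:threshold}. By Corollary~\ref{cor:gap}, it lies outside $\Rex$. \hfill$\square$

\end{document}
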